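\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Hcc}{\mathcal{H}_{cc}}
\newcommand{\bydef}{\stackrel{\mbox{\tiny\textnormal{def}}}{=}}

\title{Stable localized crystals of every size\\ in the planar Swift-Hohenberg PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
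We prove that a single stable localized solution of the planar Swift-Hohenberg PDE, even in both variables, forces the existence of stable localized hexagonal crystals of every size at the same parameter values. The crystals fill the dilations of any prescribed lattice polygon, with a spacing that does not depend on their size. Each site carries a chiral cell or its mirror image, and exponentially many choices occur. The equation therefore has at least $e^{cR^2}$ distinguishable stable localized solutions of radius $R$, and the order $R^2$ is optimal. The proof combines a reduction to interacting particles with estimates for a discrete elasticity problem with free boundary, uniform in the number of particles. Together with a computer-assisted theorem of Cadiot, the result applies to the quadratic-cubic equation on an open set of parameters. Without computer assistance, it applies to suitable polynomial nonlinearities for every positive value of the linear parameter.
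\end{abstract}

\begin{center}
{\bf \small Key words.}
{\small Localized patterns, Stability analysis, Swift-Hohenberg PDE, Spatial chaos, Discrete elasticity}
\end{center}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)}\\
{\small 35B35 $\cdot$ 35B36 $\cdot$ 35J61 $\cdot$ 35K58 $\cdot$ 37L15}
\end{center}

\section{Introduction}

In this paper, we ask how large and how numerous the stable localized patterns of the planar Swift-Hohenberg PDE can be. The equation reads
\begin{equation}\label{eq:SH}
u_t=-\LL u+f(u),\qquad \LL\bydef (I+\Delta)^2+\mu I,\qquad x\in\R^2,
\end{equation}
where $\mu>0$ and $f\in C^\infty(\R)$ satisfies $f(0)=f'(0)=0$. The standard choice is $f(u)=\nu u^2-u^3$.

A \emph{localized solution} is a nonzero steady state $u\in H^4(\R^2)$. We call it \emph{stable} if the self-adjoint operator $\LL-f'(u)$ on $L^2(\R^2)$ is nonnegative and its kernel is spanned by
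\[
\partial_{x_1}u,\qquad \partial_{x_2}u,\qquad \partial_\theta u\bydef x_1\partial_{x_2}u-x_2\partial_{x_1}u .
\]
No symmetry is imposed on the perturbations. Since the essential spectrum is $[\mu,\infty)$, this property implies nonlinear stability: a solution of \eqref{eq:SH} starting $H^2$-close to $u$ stays close and converges exponentially to a translated and rotated copy of $u$ (see \cite[Theorem 2.1]{PSZ}).

\subsection{From single patterns to large families}

Since the work of Pomeau \cite{Pom}, pattern-forming equations have been expected to support infinitely many stable localized states, of unbounded size, on open sets of parameters. In one space dimension this is explained by the theories of homoclinic snaking and of multi-pulses \cite{BKLSW,CRT,MS,San}, which treat the space variable as a time. Stability results also exist for equations posed on a given lattice \cite{RHB}. For \eqref{eq:SH}, large hexagon patches were computed numerically in \cite{LSAC}, but much less has been proved. We refer to the survey \cite{BHL}.

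The strongest rigorous results on stable planar patterns are computer-assisted. Cadiot, Lessard and Nave \cite{CLN} constructed non-radial localized solutions. Cadiot \cite{Cad} then developed a method for enclosing the spectrum, and proved that one of them is stable. More recently, Blanco \cite{Bla} validated two further stable patterns, and Xie, Wu and Xie \cite{XWX} followed a branch of hexagonal patches through two folds, along which six new peaks appear. These proofs concern patterns of bounded size. To our knowledge, it was not known for any $\mu$ and $f$ whether \eqref{eq:SH} has infinitely many non-congruent stable localized solutions.

The mechanism that we use is classical in physics: localized states with oscillating tails behave like atoms and form clusters and lattices \cite{AGLR,VMSF}. The reduction of a PDE to interacting particles is also well established. Zelik and Mielke \cite{ZM} carry it out for arbitrarily many pulses, and \cite{AMPW} uses it to construct steady networks of spikes for second order equations. The remaining problem is to find stable equilibria of the particle system when the number of particles tends to infinity \emph{while the spacing stays fixed}.

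\subsection{Crystals of arbitrary size}

Let $\Lambda$ be the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. A \emph{lattice polygon} $\Pi$ is a finite union of closed unit triangles of $\Lambda$ whose interior is a connected Lipschitz domain with no interior angle equal to $5\pi/3$. The regular hexagon is the main example, but re-entrant corners and holes are allowed. We set $\Lambda_N\bydef\Lambda\cap N\Pi$. As in \cite{Cad}, $\Hcc$ is the space of functions in $H^4(\R^2)$ that are even in $x_1$ and in $x_2$. Finally, we write $w^{+1}\bydef w$ and $w^{-1}(x)\bydef w(x_1,-x_2)$.

\begin{theorem}\label{th:intro}
Suppose that \eqref{eq:SH} has a stable localized solution in $\Hcc$. Then it has a stable localized solution $w$, invariant under rotation by $\pi/3$ and with $w^{+1}\neq w^{-1}$, for which the following holds.

For every lattice polygon $\Pi$ and every $\varepsilon>0$ there is a spacing $\ell>1/\varepsilon$ such that, for every integer $N\ge2$, there is a set $\mathcal A_N\subset\{\pm1\}^{\Lambda_N}$ which contains the constant labelings and satisfies
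\[
|\mathcal A_N|\ge 2^{(1-\varepsilon)|\Lambda_N|}.
\]
For each $\omega\in\mathcal A_N$ there are a stable localized solution $u_{N,\omega}$ and points $(x_i)_{i\in\Lambda_N}$ with
\begin{equation}\label{eq:shape}
\Big\|u_{N,\omega}-\sum_{i\in\Lambda_N}w^{\omega_i}(\cdot-x_i)\Big\|_\infty\le\varepsilon,
\qquad |x_i-x_j-\ell(i-j)|\le\varepsilon|i-j|\quad\text{for all } i,j\in\Lambda_N .
\end{equation}
\end{theorem}

In particular, there are at least $e^{cR^2}$ stable localized solutions of radius $R$ that stay a fixed distance apart modulo isometries (Theorem \ref{th:count}). This is two-dimensional spatial chaos among stable states of a homogeneous and isotropic equation. The hypothesis holds for $f(u)=\nu u^2-u^3$ and all $(\mu,\nu)$ near $(0.32,1.6)$, by the theorem of \cite{Cad} (Theorem \ref{th:quadcubic}). This is the only place where a computer-assisted result is used. For every $\mu>0$, we also verify the hypothesis by hand for some polynomial $f$ (Theorem \ref{th:spot}).

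The spacing $\ell$ is large and not explicit, and the cell $w$ is a ring of copies of the given solution. When the given solution is radial, it can also serve as a cell itself. We make no claim about the tightly packed patches on the snaking branches of \cite{LSAC}.

There are two difficulties. First, the copies can rotate, and nothing quantitative is assumed about their tails. We prove that the far field of a non-radial solution is never constant, and we remove the possible degeneracies by bending a chain of copies into a ring. Second, a crystal has elastic modes whose stiffness tends to zero as $N\to\infty$, while the error of the nearest neighbor approximation stays fixed. This error acts on the strain through a singular integral, which is not bounded on $\ell^\infty$ uniformly in $N$. We handle the bulk by a multiscale selection of labelings, and the boundary by a weighted estimate for lattice elasticity.

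Section \ref{sec:problem} studies the far field of a localized solution. Section \ref{sec:clusters} contains the reduction to particles and the construction of $w$. Theorem \ref{th:intro} is proved in Section \ref{sec:crystals}, and the applications are given in Section \ref{sec:applications}.

\section{Presentation of the problem}\label{sec:problem}

\subsection{Notations and decay estimates}

We write $e_\theta=(\cos\theta,\sin\theta)$, $R_\theta$ for the rotation by $\theta$, $x^\perp=R_{\pi/2}x$, and $B_r(x)$ for a disc, with $B_r=B_r(0)$. Equation \eqref{eq:SH} is the gradient flow of
\[
E(u)\bydef\int_{\R^2}\tfrac12|(I+\Delta)u|^2+\tfrac\mu2u^2-F(u),\qquad F(u)\bydef\int_0^uf .
\]
For a bounded function $q$, let $Q_q$ be the quadratic form of $\LL-q$ on $H^2$. We will use the following elementary fact. If a quadratic form is positive definite on a subspace of codimension $d$ and its kernel contains $d$ independent vectors, then it is nonnegative and these vectors span its kernel.

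Define $p=\alpha-\ii\beta$, with $\alpha,\beta>0$, by $p^2=-1-\ii\sqrt\mu$. Then $\LL=(\Delta-p^2)(\Delta-\bar p^2)$, and $\LL^{-1}$ is the convolution with
\[
G(x)=\frac1{2\pi\sqrt\mu}\operatorname{Im}K_0(p|x|),\qquad |G(x)|+|\nabla G(x)|\le Ce^{-\alpha|x|}.
\]

\begin{lemma}\label{lem:decay}
There is $\varepsilon_0>0$ with the following property. Let $u$ be a localized solution and $K\subset\R^2$ a nonempty set. If $|u|\le M$, and $|u(x)|\le\varepsilon_0$ whenever $\dist(x,K)\ge M$, then $|u(x)|\le C_Me^{-0.95\alpha\dist(x,K)}$. Moreover, every localized solution is $O(e^{-0.95\alpha|x|})$ together with all its derivatives.
\end{lemma}

\begin{proof}
Let $m=\min\{e^{0.95\alpha\dist(\cdot,K)},k\}$. From $u=G*f(u)$ we get $\|mu\|_\infty\le C\|mf(u)\|_\infty\le C\varepsilon_0\|mu\|_\infty+C_M$. Take $C\varepsilon_0\le\frac12$ and let $k\to\infty$. For the derivatives, differentiate $\nabla u=\nabla G*f(u)$ repeatedly.
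\end{proof}

\subsection{The far field of a localized solution}

The \emph{amplitude} of a localized solution $w$ is the complex-valued, real-analytic function
\[
a(\theta)\bydef\int_{\R^2}f(w(y))\,e^{p\,e_\theta\cdot y}\,dy .
\]
The next lemma is a Rellich-type theorem. Its proof uses two classical devices, division by the symbol and complex exponential weights (see \cite{SU,Ves}).

\begin{lemma}\label{lem:rellich}
The amplitude does not vanish identically. It is constant only if $w$ is radial.
\end{lemma}

\begin{proof}
An integration by parts gives $a'(\theta)=\int f'(w)\,\partial_\theta w\,e^{pe_\theta\cdot y}dy$. Let $(\psi,q)$ be either $(w,f(w)/w)$ or $(\partial_\theta w,f'(w))$. In both cases $\LL\psi=q\psi$, and $\psi$ and $q$ are $O(e^{-0.9\alpha|x|})$. Put $g=q\psi$ and $\hat g(z)=\int g(y)e^{z\cdot y}dy$. We must show that $\psi=0$ if $\hat g(pe_\theta)=0$ for all real $\theta$.

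Suppose that $g=O(e^{-A|x|})$ with $A>\alpha$, which holds for $A=1.8\alpha$. Then $\hat g$ is holomorphic in the tube $|\re z|<A$. The conic $z\cdot z=p^2$ is parametrized by $z=pe_\theta$ with $\theta\in\mathbb C$, and
\[
|\re(pe_\theta)|^2=\alpha^2\cosh^2(\operatorname{Im}\theta)+\beta^2\sinh^2(\operatorname{Im}\theta).
\]
The part of the conic in the tube thus corresponds to a strip around the real axis, so $\hat g$ vanishes on it. As $g$ is real, $\hat g$ also vanishes on $z\cdot z=\bar p^2$. The two conics are smooth and disjoint. Hence $\hat\psi=\hat g/((1+z\cdot z)^2+\mu)$ is holomorphic in the tube, and it is $O(|z|^{-4})$ at infinity in smaller tubes. Shifting the contour of Fourier inversion gives $\psi=O(e^{-A'|x|})$ for all $A'<A$. We may therefore replace $A$ by $A+\alpha/2$. By iteration, $\psi$ decays faster than every exponential.

Now take $z=\tau e_0+\ii\xi$ with $\tau$ large. Fourier inversion gives
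\[
\|e^{\tau x_1}\psi\|_\infty\le I_\tau\|q\|_1\|e^{\tau x_1}\psi\|_\infty,\qquad
I_\tau\bydef\int_{\R^2}\frac{d\xi}{|s^2+\mu|},\qquad s\bydef1+\tau^2-|\xi|^2+2\ii\tau\xi_1 .
\]
The region $|s|\ge\frac1{10}(|\xi|^2+\tau^2)$ contributes $O(\tau^{-2})$ to $I_\tau$. In its complement $|s|\le\tau^2$ and $|\xi_2|\ge\tau/2$, and the map $\xi\mapsto s\in\mathbb C$ is at most two-to-one, with Jacobian $4\tau|\xi_2|\ge2\tau^2$. Thus $I_\tau=O(\tau^{-2}\log\tau)$, and $\psi=0$.
\end{proof}

On an interval where $a\ne0$, we choose a logarithm and define real functions $b$ and $h$ by
\begin{equation}\label{eq:bh}
\log a=b+p\,h .
\end{equation}
A different logarithm changes $b$ and $h$ by constants. We will see that $e^{b}$ measures the strength of a bond in the direction $\theta$, while $h$ shifts its length.

\subsection{Interaction of two solutions}

Let $w_1,w_2$ be localized solutions with $w_j(-x)=w_j(x)$, and let $a_1,a_2$ be their amplitudes. Define
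\[
V(r,\theta_1,\theta_2)\bydef-\int_{\R^2}f\big(w_1(R_{\theta_1}x)\big)\,w_2\big(R_{\theta_2}(x-re_0)\big)\,dx .
\]

\begin{lemma}\label{lem:pair}
Let $\partial\bydef\partial_{\theta_1}+\partial_{\theta_2}$. There is $c_0\in\mathbb C\setminus\{0\}$, depending only on $\mu$, such that
\[
V=r^{-1/2}\re\Big\{c_0e^{-pr}\Big(1-\frac{1+4\partial^2}{8pr}\Big)a_1(\theta_1)a_2(\theta_2)\Big\}+O(r^{-5/2}e^{-\alpha r})
\]
as $r\to\infty$. Every derivative of the remainder obeys the same bound.
\end{lemma}

\begin{proof}
Put $k=f(w_1\circ R_{\theta_1})*f(w_2\circ R_{\theta_2})$. Then
\[
V=-\int k(z)\,G(re_0-z)\,dz,\qquad \int k(z)e^{pe_\vartheta\cdot z}dz=a_1(\theta_1+\vartheta)a_2(\theta_2+\vartheta).
\]
The function $k$ and its derivatives are $O(e^{-3\alpha|z|/2})$, so the region $|z|>r^{1/3}$ is negligible. For $|z|\le r^{1/3}$, the expansion $K_0(\zeta)=\sqrt{\pi/(2\zeta)}\,e^{-\zeta}(1-\frac1{8\zeta}+O(\zeta^{-2}))$ gives
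\[
-G(re_0-z)=r^{-1/2}\re\Big\{c_0e^{-p(r-z_1)}\Big(1-\frac1{8pr}+\frac{z_1-pz_2^2}{2r}+O\Big(\frac{1+|z|^4}{r^2}\Big)\Big)\Big\}.
\]
Since $(z_1-pz_2^2)e^{pz_1}=-p^{-1}\partial_\vartheta^2e^{pe_\vartheta\cdot z}|_{\vartheta=0}$, the formula follows. A derivative in $\theta_j$ or $r$ replaces $k$ by $\partial_{\theta_j}k$ or $\partial_{z_1}k$, and the same computation gives the differentiated formula.
\end{proof}

From now on, $\sigma$ denotes a large local minimum point of $s\mapsto\re(c_0e^{-ps})$. These points form an arithmetic progression of step $2\pi/\beta$, and limits $\sigma\to\infty$ are taken along it. We write $\sigma^{-1/2}c_0e^{-p\sigma}=t\,c_1$ with $t>0$ and $\re c_1=-1$. Then $c_1$ does not depend on $\sigma$, and $t$ is a constant multiple of $\sigma^{-1/2}e^{-\alpha\sigma}$. The function $U(s)\bydef\re(c_1e^{-ps})$ satisfies
\[
U(0)=-1,\qquad U'(0)=0,\qquad U''(0)=|p|^2 .
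\]
Lemma \ref{lem:pair} gives, locally uniformly with all derivatives,
\begin{equation}\label{eq:limit}
t^{-1}V(\sigma+s,\theta_1,\theta_2)\longrightarrow\re\big(c_1e^{-ps}a_1(\theta_1)a_2(\theta_2)\big).
\end{equation}
If $a_1=a_2=a$ is as in \eqref{eq:bh}, the limit equals $e^{b(\theta_1)+b(\theta_2)}\,U\big(s-h(\theta_1)-h(\theta_2)\big)$.

\section{Stable clusters using a reduced energy}\label{sec:clusters}

\subsection{The reduced energy}

Fix a stable localized solution $w$ with $w(-x)=w(x)$. A \emph{configuration} is a finite family $\xi=(\g_i)$ of isometries of $\R^2$. It defines copies $w_i=w\circ\g_i^{-1}$ with centers $x_i=\g_i(0)$, and it is \emph{$\ell$-separated} if $|x_i-x_j|\ge\ell$ for $i\ne j$. Its coordinates are the centers and the angles of rotation. If $w$ is radial, a configuration consists of the centers only. We put $V_{ij}\bydef-\int f(w_i)w_j=-\int w_j\LL w_i$.

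The next result is a Lyapunov-Schmidt reduction in the spirit of \cite{ZM}. We include the proof because we need the locality property (iii).

\begin{prop}\label{prop:reduction}
There are $\ell_0,\gamma,C>0$ with the following property. For every $\ell\ge\ell_0$, every $n$ and every $\ell$-separated configuration $\xi$ of $n$ copies, there is $u_\xi\in H^2$ which depends smoothly on $\xi$, is equivariant under isometries, and does not depend on $\ell$ or on the numbering. With $J(\xi)\bydef E(u_\xi)-nE(w)$ and $J(\varnothing)\bydef0$, we have:
\begin{enumerate}[(i)]
\item $\|u_\xi-\sum_iw_i\|_\infty\le Ce^{-0.9\alpha\ell}$.
\item The partial derivatives of order at most $2$ of $J-\sum_{i<j}V_{ij}$ are bounded by $Cn^Ce^{-1.2\alpha\ell}$.
\item For $i\neq j$, the partial derivatives of order at most $2$ of
\[
\Delta_{ij}J(\xi)\bydef J(\xi)-J(\xi\setminus i)-J(\xi\setminus j)+J(\xi\setminus\{i,j\})
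\]
are bounded by $Cn^Ce^{-\gamma|x_i-x_j|}$.
\item If $n\ge2$, $\xi$ is a critical point of $J$, and $D^2J(\xi)$ is positive definite on a subspace of codimension $3$, then $u_\xi$ is a stable, non-radial localized solution.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the linear problem.} Multiply the kernel of $\LL-f'(w)$ by a nonnegative radial cut-off equal to $1$ on a large disc, and let $(Z^a)$ be an orthonormal basis of the resulting space. Its pairing with the kernel is nondegenerate. Hence $Q_{f'(w)}$ is $H^2$-coercive on the functions orthogonal to all $Z^a$. Let $Z_i^a=Z^a\circ\g_i^{-1}$, let $H_\xi\subset H^2$ be the space of functions $L^2$-orthogonal to all $Z_i^a$, and let $\bar u=\sum_i w_i$.

Take a smooth partition $\chi_\infty^2+\sum_i\chi_i^2=1$ at scale $\ell$, where $\chi_i$ equals $1$ on $B_{\ell/4}(x_i)$ and is supported in $B_{\ell/2}(x_i)$. Then
\[
Q_{f'(\bar u)}(\psi)=Q_0(\chi_\infty\psi)+\sum_iQ_{f'(w_i)}(\chi_i\psi)+O(\ell^{-1})\|\psi\|_{H^2}^2 .
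\]
If $\psi\in H_\xi$, then $\chi_i\psi$ is orthogonal to the $Z_i^a$. So there is $c>0$, independent of $n$ and $\xi$, such that $Q_q(\psi)\ge c\|\psi\|_{H^2}^2$ on $H_\xi$ whenever $\|q-f'(\bar u)\|_\infty\le c$.

For such $q$ and for $g\in L^2$, let $\psi=\mathbb S_qg$ be the element of $H_\xi$ with $(\LL-q)\psi-g\perp H_\xi$. There is $\gamma_0\in(0,\alpha/2)$ such that, for every $\gamma_0$-Lipschitz function $\varphi$,
\begin{equation}\label{eq:agmon}
\|e^\varphi\psi\|_\infty+\|e^\varphi\psi\|_2+\|e^\varphi\Delta\psi\|_2\le C\|e^\varphi g\|_2 .
\end{equation}
Indeed, by truncation we may assume that $\varphi$ is bounded. After a uniformly bounded modification, $\varphi$ is smooth, constant on the support of each $Z_i^a$, and has first and second derivatives of size $O(\gamma_0)$. Then $e^\varphi\psi$ and $e^{2\varphi}\psi$ belong to $H_\xi$. Testing with $e^{2\varphi}\psi$ gives
\[
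Q_q(e^\varphi\psi)\le\|e^\varphi g\|_2\|e^\varphi\psi\|_2+C\gamma_0\|e^\varphi\psi\|_{H^2}^2,
\]
which proves \eqref{eq:agmon}. The choices $\varphi=-\gamma_0|\cdot-x|$ show that $\|\mathbb S_qg\|_\infty\le C\|g\|_\infty$.

\emph{Step 2: the corrector.} We seek $u_\xi=\bar u+\psi$ with $\psi\in H_\xi$ and $\LL u_\xi-f(u_\xi)\perp H_\xi$, that is
\[
\psi=\mathbb S_{f'(\bar u)}\big(g_\xi+f(\bar u+\psi)-f(\bar u)-f'(\bar u)\psi\big),\qquad g_\xi\bydef f(\bar u)-\sum_if(w_i).
\]
In the Voronoi cell of $x_i$, put $d=|x-x_i|$ and $m=\sum_{j\ne i}|w_j|$. Lemma \ref{lem:decay} gives $|w_i|+m\le Ce^{-0.9\alpha d}$ and $m\le Ce^{-0.9\alpha\max\{d,\ell-d\}}$. Therefore
\[
|g_\xi|\le C(|w_i|+m)m\le Ce^{-0.9\alpha\max\{\ell,2d\}} .
\]
For a small fixed $\varepsilon_1$, the fixed point map preserves $\{\psi\in H_\xi:\|\psi\|_\infty\le\varepsilon_1\}$ and contracts it in the $H^2$ norm. The fixed point satisfies $\|\psi\|_\infty\le C\|g_\xi\|_\infty$ and $\|\psi\|_{H^2}\le C\|g_\xi\|_2$. This proves (i), and uniqueness gives the invariance properties.

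We have $E(u_\xi)-E(\bar u)=O(\|g_\xi\|_2^2)$. Moreover, $\LL w_i=f(w_i)$ gives
\[
E(\bar u)-nE(w)-\sum_{i<j}V_{ij}=-\int\Big(F(\bar u)-\sum_iF(w_i)-\sum_{i\ne j}f(w_i)w_j\Big).
\]
In the cell of $x_i$, the integrand is at most $C(|w_i|+m)m^2\le Ce^{-0.9\alpha\max\{3\ell/2,3d\}}$ in absolute value. Thus
\begin{equation}\label{eq:C0a}
\Big|J-\sum_{i<j}V_{ij}\Big|\le Cn\,e^{-1.3\alpha\ell}.
\end{equation}

\emph{Step 3: locality.} Let $\psi'$ be the corrector of $\xi\setminus j$ and $u'=u_{\xi\setminus j}$. Since $H_\xi\subset H_{\xi\setminus j}$, subtracting the two equations gives
\[
(\LL-q)(\psi-\psi')-\big(f(u'+w_j)-f(u')-f(w_j)\big)\perp H_\xi,\qquad q\bydef\int_0^1f'\big(\bar u+\psi'+s(\psi-\psi')\big)ds .
\]
The source is $O(|w_j|)$, and $\psi-\psi'$ belongs to $H_\xi$ after subtraction of a bounded combination of the $Z_j^a$. By \eqref{eq:agmon}, the function $u_\xi-u'$ and its Laplacian are uniformly bounded in $L^2$ after multiplication by $e^{\gamma_0|x-x_j|}$.

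Now write $\Delta_{ij}J$ as the integral of four energy densities. On the half-plane $|x-x_j|\ge|x-x_i|$, pair the densities that differ by the copy $j$. On the other half-plane, pair those that differ by the copy $i$. As $\|u_\xi\|_{H^2}\le Cn$, we obtain
\begin{equation}\label{eq:C0b}
|\Delta_{ij}J|\le Cn\,e^{-\gamma_0|x_i-x_j|/2}.
\end{equation}

\emph{Step 4: derivatives.} The corrector and some bounded multipliers $\lambda_i^a$ solve
\begin{equation}\label{eq:multipliers}
\LL(\bar u+\psi)-f(\bar u+\psi)=\sum_{i,a}\lambda_i^aZ_i^a,\qquad (\psi,Z_i^a)_{L^2}=0 .
\end{equation}
We read the first equation in $H^{-2}$. This system is smooth in $(\xi,\psi,\lambda)$, and its derivatives of each order are bounded polynomially in $n$, uniformly in $\ell$. By Step 1, its derivative in $(\psi,\lambda)$ has a uniformly bounded inverse. Hence $u_\xi$ is smooth in $\xi$, and the partial derivatives of $J$ and $\sum V_{ij}$ of order $k$ are bounded by $C_kn^{C_k}$. We apply the inequality $\|\Phi\|_{C^2}\le C_k\|\Phi\|_{C^0}^{1-2/k}\|\Phi\|_{C^k}^{2/k}$ on unit squares in any two coordinates, with $k$ large. After increasing $\ell_0$, this turns \eqref{eq:C0a} and \eqref{eq:C0b} into (ii) and (iii).

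\emph{Step 5: critical points.} Let $\partial_j^b$ denote the derivatives in the coordinates of the $j$-th copy. Differentiating the constraints gives
\[
(Z_i^a,\partial_j^bu_\xi)_{L^2}=(Z_i^a,\partial_j^bw_j)_{L^2}-\delta_{ij}(\partial_i^bZ_i^a,\psi)_{L^2}.
\]
This matrix is block diagonal with uniformly invertible blocks, up to an error with small row sums, so it is invertible. Therefore $D_\xi u_\xi$ is injective and its range $\mathcal T$ is a complement of $H_\xi$. Since $\partial_j^bJ=\sum_{i,a}\lambda_i^a(Z_i^a,\partial_j^bu_\xi)_{L^2}$, we have $\lambda=0$ at a critical point, and $u_\xi$ is then a localized solution.

Differentiating \eqref{eq:multipliers} at such a point shows that $\mathcal T$ and $H_\xi$ are orthogonal for $Q_{f'(u_\xi)}$. This form is coercive on $H_\xi$, and on $\mathcal T$ it is given by $D^2J(\xi)$. The three infinitesimal rigid motions of $\xi$ are independent and lie in the kernel of $D^2J(\xi)$. By equivariance, their images span the same space as $\partial_{x_1}u_\xi,\partial_{x_2}u_\xi,\partial_\theta u_\xi$. This proves (iv).
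\end{proof}

\subsection{Construction of a cell}

\begin{definition}
A \emph{cell} is a stable localized solution $w$ which is either radial about the origin, or invariant under $R_{\pi/3}$ with $a(0)\neq0$, $b'(0)=0$ and $b''(0)<0$.
\end{definition}

For a general solution, the maxima of $b$ could be degenerate, and $b$ could even be constant. The next lemma covers all these cases. In it, $V$ is the interaction of two copies of $u$.

\begin{lemma}\label{lem:bond}
Let $u\in\Hcc$ be a non-radial localized solution. There are an angle $\theta_*$, a compact interval $I$ around $\theta_*$ on which $a\ne0$, and a smooth function $Y$ on $I^2$ such that:
\begin{enumerate}[(i)]
\item $\partial_{\theta_k}Y$ has the sign of $\theta_k-\theta_*$, and $D^2Y$ is positive definite if $\theta_1\ne\theta_*$ and $\theta_2\ne\theta_*$.
\item For large $\sigma$, the function $r\mapsto V(r,\theta_1,\theta_2)$ has a critical point $\bar r=\sigma+h(\theta_1)+h(\theta_2)+o(1)$ at which $\partial_r^2V\ge ct$. The critical value is $\bar V=\mathrm{const}+t'(Y+o(1))$, with $t'\ge ct/\sigma$. Both errors tend to zero in $C^2(I^2)$.
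\end{enumerate}
\end{lemma}

\begin{proof}
The amplitude is analytic, even and $\pi$-periodic, and it is not constant by Lemma \ref{lem:rellich}. If $a$ has zeros, we work between two consecutive ones. They have finite order, so $h$ is bounded there and $b=\log|a|-\alpha h$ tends to $-\infty$ at both ends. If $a$ has no zero, then a continuous logarithm on $\R$ is even. It takes equal values at $\pm\pi/2$, so it is $\pi$-periodic. Only the following two cases can therefore occur.

\emph{Case 1: $b$ is not constant and has a local maximum $\theta_*$.} By \eqref{eq:limit}, statement (ii) holds with $t'=t$ and $Y=-e^{b(\theta_1)+b(\theta_2)}$. We have
\[
\partial_{\theta_k}\partial_{\theta_l}Y=|Y|\big(-b''(\theta_k)\delta_{kl}-b'(\theta_k)b'(\theta_l)\big).
\]
By analyticity, $b''<0$ in a punctured neighborhood of $\theta_*$ and $(b')^2=o(|b''|)$ as $\theta\to\theta_*$. This gives (i).

\emph{Case 2: $b$ is constant, and $h$ is $\pi$-periodic and not constant.} Put $H=h(\theta_1)+h(\theta_2)$. Lemma \ref{lem:pair} gives, with all derivatives,
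\[
\frac{V(\sigma+H+s,\theta_1,\theta_2)}{te^{2b}}=U(s)+\frac{U_1(s)-(H+\partial^2H)U(s)+(\partial H)^2U'(s)}{2\sigma}+O(\sigma^{-2}),
\]
where $U_1$ depends only on $s$. There is a critical point $s=O(1/\sigma)$, with critical value
\[
-1+\frac{U_1(0)+H+\partial^2H}{2\sigma}+O(\sigma^{-2}).
\]
So (ii) holds with $t'=te^{2b}/(2\sigma)$ and $Y=(h+h'')(\theta_1)+(h+h'')(\theta_2)$. The analytic function $h+h''$ is not constant, because $h$ is $\pi$-periodic and not constant. Taking for $\theta_*$ one of its minimum points gives (i).
\end{proof}

In a ring, the bonds are forced slightly away from the direction $\theta_*$, into the region where $D^2Y$ is positive definite. We now exploit this.

\begin{prop}\label{prop:cell}
If \eqref{eq:SH} has a stable localized solution $u\in\Hcc$, then it has a cell $w$ with $w^{+1}\ne w^{-1}$.
\end{prop}

\begin{proof}
Suppose first that $u$ is radial. Its amplitude is a nonzero constant. For two copies at distance $\sigma+2h+s$, Proposition \ref{prop:reduction}(ii) and \eqref{eq:limit} show that $J/t\to e^{2b}U(s)$ in $C^2$. Thus $J$ has a nondegenerate local minimum in $s$. Centering the pair on the first axis gives a stable non-radial solution in $\Hcc$. We may therefore assume that $u$ is not radial.

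\emph{Step 1: a bent bond.} We use Lemma \ref{lem:bond}. Fix a multiple $n$ of $6$ so large that $\theta\in I$ and $a(\theta-\pi/2)\ne0$ whenever $0<|\theta-\theta_*|\le2\pi/n$. The derivative of $\theta\mapsto Y(\theta+2\pi/n,\theta)$ is negative at $\theta_*-2\pi/n$ and positive at $\theta_*$. Strictly between these points there is a critical point $\theta_\infty$, and $D^2Y$ is positive definite there.

For large $\sigma$ it persists as a critical point $\theta^-$ of $\theta\mapsto\bar V(\theta+2\pi/n,\theta)$. Put $\theta^+=\theta^-+2\pi/n$ and $\zeta^0=(\bar r(\theta^+,\theta^-),\theta^+,\theta^-)$. Then, for some $\lambda\in\R$,
\begin{equation}\label{eq:bent}
\nabla V(\zeta^0)=(0,\lambda,-\lambda),\qquad D^2V(\zeta^0)\ge ct/\sigma .
\end{equation}
The inequality holds because $D^2V=\partial_r^2V\,(dr-d\bar r)^2+D^2\bar V$ and $\nabla\bar r$ is bounded.

\emph{Step 2: the ring.} Consider the copies $u(R_{-\phi_j}(x-x_j))$, $j\in\mathbb Z/n\mathbb Z$. Define the bond variables $\zeta_j=(r_j,\theta_j^+,\theta_j^-)$, with angles modulo $2\pi$, by
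\begin{equation}\label{eq:recursion}
x_{j+1}=x_j+r_je_{\vartheta_j},\qquad \vartheta_j=\phi_j+\theta_j^+,\qquad \phi_{j+1}=\vartheta_j-\theta_j^- .
\end{equation}
Then $V_{j,j+1}=V(\zeta_j)$. The choice $\zeta_j=\zeta^0$ closes up into a configuration $\xi^0$ whose centers form a regular $n$-gon. Every nearby configuration satisfies $\sum_j(\theta_j^+-\theta_j^-)=2\pi$, so
\[
J_0\bydef\sum_jV(\zeta_j)=2\pi\lambda+\sum_j\big(V(\zeta_j)-\lambda(\theta_j^+-\theta_j^-)\big).
\]
By \eqref{eq:bent}, $\xi^0$ is a critical point of $J_0$, with $D^2J_0(\xi^0)\ge(ct/\sigma)\sum_j|d\zeta_j|^2$.

Restrict to the slice where $(x_0,\phi_0)$ is fixed. There \eqref{eq:recursion} gives $|d\xi|\le C\sigma|d\zeta|$, whence $D^2J_0(\xi^0)\ge ct\sigma^{-3}$. On a unit ball around $\xi^0$ we have $|D^3J_0|\le Ct$. Since non-adjacent centers are at distance at least $\sqrt3\sigma-C$, we also have $\|J-J_0\|_{C^2}\le Cte^{-\alpha\sigma/10}$. So $D^2J\ge\frac c2t\sigma^{-3}$ on the ball of radius $\sigma^{-4}$ of the slice. In this ball $J$ has exactly one critical point $\xi=(\g_j)$, and $|\xi-\xi^0|\le C\sigma^3e^{-\alpha\sigma/10}$. By Euclidean invariance, $\xi$ is a critical point without the restriction. By Proposition \ref{prop:reduction}(iv), $w\bydef u_\xi$ is stable.

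Let $\g=\g_1\g_0^{-1}$. The configuration $(\g^{-1}\g_{j+1})_j$ is critical, lies in the slice, and is exponentially close to $\xi^0$. It thus equals $\xi$. Hence $\g^n$ is the identity, and $\g$ is the rotation by $2\pi/n$ about a point, which we take as the origin. In particular $w$ is invariant under $R_{\pi/3}$.

\emph{Step 3: the amplitude of the ring.} By Lemma \ref{lem:decay} and Proposition \ref{prop:reduction}(i), $|f(w(x))|\le Ce^{-1.9\alpha|x-x_j|}$ in the Voronoi cell of $x_j$, uniformly in $\sigma$. Dominated convergence in each cell shows that the amplitude of $w$ is
\[
a_w(\theta)=\sum_je^{pe_\theta\cdot x_j}\big(a(\theta-\phi_j)+o(1)\big),
\]
with errors tending to zero in $C^2$. Put $\theta=\vartheta_0-\pi/2+s/r_0$, so that $e_\theta$ is close to the outer normal of the side $[x_0,x_1]$. For bounded $s$ we have $e_\theta\cdot(x_0-x_1)=-r_0\sin(s/r_0)$, and $e_\theta\cdot(x_j-x_1)\le-c\sigma$ for $j\ne0,1$. Therefore
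\[
e^{-pe_\theta\cdot x_1}a_w(\theta)\longrightarrow A_1(1+A_0e^{-ps})\quad\text{in }C^2_{\rm loc}\text{ with respect to }s .
\]
Here $A_1=a(\theta_\infty-\pi/2)$ and $A_1A_0=a(\theta_\infty+2\pi/n-\pi/2)$ are nonzero by the choice of $n$.

Let $\mathfrak b:\mathbb C\to\R$ be the real-linear map with $\mathfrak b(1)=1$ and $\mathfrak b(p)=0$, so that $b_w=\mathfrak b(\log a_w)$. The factor $e^{-pe_\theta\cdot x_1}$ does not affect $b_w$. Up to constants, $b_w$ thus converges in $C^2$, on compact sets of large $s$, to
\[
\mathfrak b\big(\log(1+A_0e^{-ps})\big)=c'e^{-\alpha s}\cos(\beta s+c'')+O(e^{-2\alpha s}),\qquad c'\ne0 .
\]
This expansion can be differentiated, so the limit has nondegenerate local maxima at arbitrarily large $s$. Moreover $e_{\vartheta_0}\cdot x_1=r_0/2$, and hence
\[
\frac d{ds}\log a_w\longrightarrow\frac p2-\frac{pA_0e^{-ps}}{1+A_0e^{-ps}},
\]
which is nonzero for large $s$. For large $\sigma$ we thus find a direction in which $a_w\ne0$, $a_w'\ne0$, $b_w'=0$ and $b_w''<0$. Rotate $w$ so that this direction is $\theta=0$. Then $w$ is a cell. The amplitude of $w^{-1}$ is $a_w(-\theta)$, so $a_w'(0)\ne0$ implies $w^{-1}\ne w$.
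\end{proof}

\section{Control of the crystals uniformly in their size}\label{sec:crystals}

In this section we fix a cell $w$, with amplitude $a=e^{b+ph}$ near $\theta=0$, and a lattice polygon $\Pi$. We apply Proposition \ref{prop:reduction} to $w$ with a new large value of $\sigma$, and we put $\ell\bydef\sigma+2h(0)$. Constants $C,c$ depend only on the equation, $w$ and $\Pi$. If $w$ is radial, the angles $\phi_i$ and the site components of the fields below are omitted.

\subsection{A lattice elasticity problem}

We work on the whole lattice $\Lambda$ or on $\Lambda_N$, $N\geq2$. By the condition on the angles, every edge joining two sites of $\Lambda_N$ lies in $N\Pi$. Any two sites $i,j\in\Lambda_N$ are joined by a lattice path in $N\Pi$ of length at most $C|i-j|$. We orient each edge $e=(i,j)$ so that $\n_e\bydef j-i\in\{e_0,e_{2\pi/3},e_{4\pi/3}\}$.

A \emph{displacement} is a family $y=(v_i,\phi_i)$ in $\R^2\times\R$. Together with a labeling $\omega$, it defines the copies
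\[
w_i(x)=w^{\omega_i}\big(R_{\omega_i\phi_i}(x-x_i)\big),\qquad x_i=\ell i+v_i .
\]
A \emph{field} $X$ assigns a vector to each edge and a number to each site. The letter $z$ stands for a site or an edge, and edges are located at their midpoints. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean product and norm of fields. The \emph{strain} $Dy$ is the field equal to $v_j-v_i$ on the edge $(i,j)$ and to $\phi_i$ at the site $i$.

The amplitude of $w_i(\cdot+x_i)$ in the direction $\vartheta$ is $a(\omega_i\vartheta+\phi_i)$. For $\vartheta\in\frac\pi3\mathbb Z$ this equals $a(\phi_i)$, whatever the label. By \eqref{eq:limit}, the interaction $V_{ij}/t$ of two neighbors therefore converges, locally in $C^2$, to
\[
W_{ij}\bydef W\big((j-i)\cdot(v_j-v_i),\phi_i,\phi_j\big),\qquad W(s,\phi,\phi')\bydef\re\big(c_1e^{-p(s+2h(0))}a(\phi)a(\phi')\big).
\]
Near the origin, $W=e^{b(\phi)+b(\phi')}U(s+2h(0)-h(\phi)-h(\phi'))$. By the definition of a cell, $\nabla W(0)=0$ and $D^2W(0)$ is positive definite.

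We now split the rest of the energy into local terms. Let $\prec$ be the lexicographic order on $\Lambda$. For $k\geq1$, let $A_{i,k}$ be the set of sites $j\prec i$ of the domain with $|j-i|\le k$. Writing $J(A)$ for the reduced energy of the copies indexed by $A$, define
\[
I_{i,k}\bydef\frac{J(A_{i,k}\cup\{i\})-J(A_{i,k})}t,\qquad
\Phi_{i,1}\bydef I_{i,1}-\sum_{j\in A_{i,1}}W_{ij},\qquad \Phi_{i,k}\bydef I_{i,k}-I_{i,k-1}\quad(k\ge2).
\]
On $\Lambda_N$ the sums telescope, and
\begin{equation}\label{eq:expansion}
J/t=\sum_{\text{edges }(i,j)}W_{ij}+\sum_i\sum_{k\ge1}\Phi_{i,k}.
\end{equation}

Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let
\[
\widetilde\Phi_{i,k}\bydef\Phi_{i,k}\prod_j\chi(|\phi_j|)\prod_{j\ne j'}\chi\Big(\frac{|v_j-v_{j'}|}{|j-j'|}\Big),
\]
where $j,j'$ range over $A_{i,k}\cup\{i\}$. On the support of the cut-offs $|x_j-x_{j'}|\ge(\ell-1)|j-j'|$, so $\widetilde\Phi_{i,k}$ is defined and smooth for all $y$.

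\begin{lemma}\label{lem:small}
There is $\delta=\delta(\sigma)$, tending to $0$ as $\sigma\to\infty$, such that $\|\widetilde\Phi_{i,k}\|_{C^2}\le\delta^k$ for all $i,k,\omega$, on $\Lambda$ and on every $\Lambda_N$.
\end{lemma}

\begin{proof}
For $k\ge2$, $\Phi_{i,k}$ is a sum of $O(k)$ terms $\Delta_{ij}J/t$ with $|i-j|>k-1$, each involving $O(k^2)$ copies. By Proposition \ref{prop:reduction}(iii), $\|\widetilde\Phi_{i,k}\|_{C^2}\le Ck^Ct^{-1}e^{-\gamma(\ell-1)(k-1)}$. Since $t^{-1}\le Ce^{2\alpha\ell}$, this is at most $e^{-\gamma\ell k/4}$ for large $\sigma$ and $k\ge k_0$, where $k_0$ does not depend on $\sigma$. For $k<k_0$ there are finitely many labeled sets $A_{i,k}\cup\{i\}$ up to translation. For each of them $\|\widetilde\Phi_{i,k}\|_{C^2}\to0$, by Proposition \ref{prop:reduction}(ii) and Lemma \ref{lem:pair}.
\end{proof}

Let $\epsilon>0$ be small. Let $W_2$ be the Taylor polynomial of $W$ of degree two at $0$, and put
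\[
\widetilde W\bydef W_2+\chi(|\cdot|/4\epsilon)(W-W_2),\qquad\text{so that}\qquad |D^2(\widetilde W-W_2)|\le C\epsilon .
\]
The \emph{truncated energy} is the right-hand side of \eqref{eq:expansion} with $\widetilde W$ and $\widetilde\Phi_{i,k}$. If $\|Dy\|_\infty<\epsilon$, all cut-offs equal $1$. We always take $\sigma$ so large that $\delta\le\epsilon$.

We write the derivative of the truncated energy at $y$, in the direction $y'$, as $\langle\Sigma(Dy,\omega),Dy'\rangle$. The \emph{stress} $\Sigma$ is defined as follows. The terms $\widetilde W_{ij}$ are already functions of $Dy$. By translation invariance, $\widetilde\Phi_{i,k}$ is a function of the angles and of the differences $v_j-v_i$, and we write each difference as a signed sum of $Dy$ along a path from $i$ to $j$. On $\Lambda$ we choose shortest paths, in a translation invariant way. On $\Lambda_N$ we use the same path if it lies in $N\Pi$, and otherwise a path in $N\Pi$ of length at most $C|i-j|$. The resulting stresses are denoted by $\Sigma_\Lambda$ and $\Sigma_N$.

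Write $\Sigma(X,\omega)=\A X+\mathcal N(X,\omega)$, where the symmetric linear operator $\A$ comes from $W_2$. The term $\widetilde\Phi_{i,k}$ only involves sites and edges within distance $Ck$ of $i$. Summing the bounds of Lemma \ref{lem:small}, we get for bounded strains $X,X'$
\begin{align}
|\Sigma(0,\omega)(z)|&\le C\delta,\label{eq:S1}\\
|\mathcal N(X,\omega)(z)-\mathcal N(X',\omega')(z)|&\le C\epsilon\sum_{z'}e^{-|z-z'|}|X(z')-X'(z')|+C\delta\sum_je^{-|z-j|}|\omega_j-\omega_j'| .\label{eq:S2}
\end{align}
If $X$ and $\omega$ are given on $\Lambda$ and restricted to $\Lambda_N$, then for $z$ in $N\Pi$ we also have
\begin{equation}\label{eq:S3}
|\Sigma_N(X,\omega)(z)-\Sigma_\Lambda(X,\omega)(z)|\le C(\delta+\|X\|_\infty)\,e^{-\dist(z,\partial(N\Pi))}.
\end{equation}
Indeed, the two stresses differ only through the missing edges at boundary sites and through terms with $k\ge c\dist(z,\partial(N\Pi))$.

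Let $\mathcal X_N$ be the space of strains on $\Lambda_N$. Let $\mathcal X^{\rm per}_L$ be the space of strains on $\Lambda$ which are $L$-periodic, meaning invariant under $L\Lambda$. Their displacements need not be periodic. For periodic fields, sums are taken over one period. In either setting, let $\Omega$ be the strain of the infinitesimal rotation $(v_i,\phi_i)=(i^\perp,0)$, and let $P$ be the orthogonal projection onto $\R\Omega$.

\begin{lemma}\label{lem:korn}
If $\epsilon$ is small, the following holds in $\mathcal X_N$ and in $\mathcal X_L^{\rm per}$, uniformly in $N$, $L$ and $\omega$.
\begin{enumerate}[(i)]
\item $\langle(\A+P)X,X\rangle\ge c\|X\|^2$.
\item $\langle\Sigma(X,\omega)-\Sigma(X',\omega)+P(X-X'),X-X'\rangle\ge c\|X-X'\|^2$.
\item If $\|X\|_\infty<\epsilon$ and $\Sigma(X,\omega)+\rho\Omega$ is orthogonal to the whole space, then $\rho=0$.
\end{enumerate}
\end{lemma}

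\begin{proof}
Interpolate $v$ affinely on each triangle. The three numbers $\n_e\cdot X(e)$ determine the symmetric part of $\nabla v$ there. Korn's inequality on $N\Pi$, or on a period rhombus, has a scale invariant constant. Since $D^2W(0)$ is positive definite, it gives $\|X-PX\|^2\le C\langle\A X,X\rangle$. This proves (i), and (ii) follows from \eqref{eq:S2}.

In (iii) the cut-offs are inactive. The energy, or the energy per period, is then a sum of the terms $I_{i,1}$ and $I_{i,k}-I_{i,k-1}$, which are invariant under rotations of the configuration. The generator of these rotations is $y'=(x_i^\perp,-\omega_i)$, and $Dy'$ belongs to the space. Thus
\[
0=\rho\langle\Omega,Dy'\rangle=\rho\sum_e\big(\ell+\n_e\cdot X(e)\big),
\]
and $\rho=0$.
\end{proof}

\subsection{Selection of periodic labelings}

Let $\curl X$ be the circulation of a field around each unit triangle. Its adjoint $\curl^*$ maps an $\R^2$-valued function $\Psi$ on triangles to the field that vanishes at the sites and equals $\Psi(\text{left})-\Psi(\text{right})$ on each edge. Among $L$-periodic fields, $\mathcal X_L^{\rm per}$ is the kernel of $\curl$. Its orthogonal complement therefore consists of the fields $\curl^*\Psi$ with $\Psi$ $L$-periodic.

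Let $\omega$ be $L$-periodic. By Lemma \ref{lem:korn}(ii), there is a unique $X^\omega\in\mathcal X_L^{\rm per}$ with
\[
\Sigma_\Lambda(X^\omega,\omega)+PX^\omega\perp\mathcal X_L^{\rm per}.
\]
For $\eta<\epsilon$, we call $\omega$ \emph{$\eta$-good} if there is an $L$-periodic $\Psi^\omega$ with
\begin{equation}\label{eq:good}
\Sigma_\Lambda(X^\omega,\omega)=\curl^*\Psi^\omega,\qquad PX^\omega=0,\qquad \|X^\omega\|_\infty\le\eta,\qquad\|\Psi^\omega\|_\infty\le\eta .
\end{equation}

\begin{prop}\label{prop:good}
For every $\eta\in(0,\epsilon)$ there is $L_0$ such that the following holds for all large $\sigma$. Every $L_0$-periodic labeling is $\eta$-good. For every $L=2^kL_0$, at least $2^{(1-\eta)L^2}$ of the $L$-periodic labelings are $\eta$-good.
\end{prop}

The proof adapts a familiar counting argument from symbolic dynamics: a large block has far fewer possible boundaries than interiors.

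\begin{proof}
\emph{Step 1: correction of approximate solutions.} Suppose that $X'\in\mathcal X_L^{\rm per}$ and an $L$-periodic $\Psi'$ satisfy
\[
\|X'\|_\infty,\ \|\Psi'\|_\infty\le\eta',\qquad \|\Sigma_\Lambda(X',\omega)+PX'-\curl^*\Psi'\|_\infty\le\varrho .
\]
We claim that $\omega$ is $(\eta'+CL^2\varrho)$-good, provided that this number is less than $\epsilon$. Indeed, Lemma \ref{lem:korn}(ii) gives $\|X^\omega-X'\|\le CL\varrho$. Then Lemma \ref{lem:korn}(iii) gives $PX^\omega=0$, so $\Sigma_\Lambda(X^\omega,\omega)=\curl^*\Psi^\omega$ for a periodic $\Psi^\omega$. By \eqref{eq:S2}, $\|\curl^*(\Psi^\omega-\Psi')\|_\infty\le CL\varrho$. After adding a constant to $\Psi^\omega$, we get $\|\Psi^\omega-\Psi'\|_\infty\le CL^2\varrho$.

\emph{Step 2: doubling the period.} Let $L$ be large and let $\mathcal F_L$ be a set of $\eta'$-good $L$-periodic labelings. Tile the plane by \emph{blocks}, the translates under $L\Lambda$ of the half-open period rhombus. Let $\Gamma$ be the set of points within distance $m\bydef L^{1/4}$ of the boundary of some block. Sort $\mathcal F_L$ according to the values of $\omega$ on $\Gamma$, and to the values of $X^\omega$ and $\Psi^\omega$ on $\Gamma$ rounded to precision $e^{-m}$. There are at most $e^{CLm^2}$ classes. Let $\mathcal F'$ be a largest class, and fix $\omega^0\in\mathcal F'$.

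Choose an element $\omega_K\in\mathcal F'$ for each block $K$, in a $2L$-periodic way, and let $\omega$ be equal to $\omega_K$ on $K$. The labelings obtained in this way form a set $\mathcal F_{2L}$ with $|\mathcal F'|^4$ elements, so
\begin{equation}\label{eq:entropy}
\frac{\log_2|\mathcal F_{2L}|}{(2L)^2}\ge\frac{\log_2|\mathcal F_L|}{L^2}-CL^{-1/2}.
\end{equation}
Write $X^{\omega_K}-X^{\omega^0}=Dy_K$, where the $v$-component of $y_K$ vanishes at the lower left corner of $K$. Summing along paths in $\Gamma$, we get $|y_K|\le CLe^{-m}$ within distance $m/2$ of $\partial K$. Define
\[
X'\bydef X^{\omega^0}+D\Big(\sum_K\mathbf 1_Ky_K\Big)\in\mathcal X_{2L}^{\rm per},\qquad \Psi'\bydef\sum_K\mathbf 1_K\Psi^{\omega_K}.
\]
Within distance $m/4$ of a block $K$, we have $\omega=\omega_K$ and $|X'-X^{\omega_K}|+|\Psi'-\Psi^{\omega_K}|\le CLe^{-m}$. Since $PX^{\omega_K}=0$ for every $K$, this gives $\|PX'\|_\infty\le CLe^{-m}$. Using \eqref{eq:S2} and \eqref{eq:good} on each block, we obtain
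\[
\|\Sigma_\Lambda(X',\omega)+PX'-\curl^*\Psi'\|_\infty\le CLe^{-m/8}.
\]
By Step 1, every element of $\mathcal F_{2L}$ is $(\eta'+CL^3e^{-L^{1/4}/8})$-good, as long as this number is less than $\epsilon$.

\emph{Step 3: iteration.} Choose $L_0$ so large that the sums of $CL^3e^{-L^{1/4}/8}$ and of $CL^{-1/2}$ over $L=2^kL_0$ are both at most $\eta/2$. By \eqref{eq:S1} and Step 1 with $X'=0$ and $\Psi'=0$, all $2^{L_0^2}$ labelings of period $L_0$ are $CL_0^2\delta$-good. For large $\sigma$ we have $CL_0^2\delta\le\eta/2$. Step 2 and \eqref{eq:entropy} then give the result by induction on $k$.
\end{proof}

\subsection{A weighted estimate up to the free boundary}

For a field $g$ on $\Lambda_N$, let $Tg\in\mathcal X_N$ be defined by $(\A+P)Tg-g\perp\mathcal X_N$. By Lemma \ref{lem:korn}(i), $T$ is symmetric and uniformly bounded. For a site $i$ and an exponent $\kappa$, put
\[
\|X\|_{(i)}\bydef\big\|(1+|\cdot-i|)^{-\kappa}X\big\| .
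\]
We need $\kappa>\frac12$, because a bounded field concentrated along the boundary then has a norm bounded independently of $N$.

\begin{prop}\label{prop:weighted}
There is $\kappa\in(\frac12,1)$ such that $\|Tg\|_{(i)}\le C\|g\|_{(i)}$ for all $N\ge2$, $i\in\Lambda_N$ and $g$.
\end{prop}

We use the following classical result on plane elasticity \cite{Gri,KMR,Wil}. Let $S$ be the plane, or a sector of opening $\vartheta<2\pi$ with apex $0$. Let $\bar v\in H^1(S\cap B_1)$ be a weak solution of an isotropic Lam\'e system with positive definite energy, with zero traction on $\partial S\cap B_1$. Then
\begin{equation}\label{eq:corner}
\|\nabla\bar v\|_{L^2(S\cap B_r)}\le Cr^{\kappa_0}\|\nabla\bar v\|_{L^2(S\cap B_1)},\qquad 0<r\le1 .
\end{equation}
For the plane, any $\kappa_0\in(0,1)$ is allowed. For a sector, one requires in addition that $\sin^2(\lambda\vartheta)=\lambda^2\sin^2\vartheta$ has no root with $0<\re\lambda\le\kappa_0$.

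If $\lambda=\lambda_1+\ii\lambda_2$ with $0<\lambda_1\le\frac12$, concavity gives $\sin(\lambda_1\vartheta)\ge2\lambda_1\sin(\vartheta/2)>\lambda_1|\sin\vartheta|$. Hence
\[
|\sin(\lambda\vartheta)|^2=\sin^2(\lambda_1\vartheta)+\sinh^2(\lambda_2\vartheta)>|\lambda|^2\sin^2\vartheta .
\]
A vertical strip contains finitely many roots. So there is one $\kappa_0>\frac12$ for which \eqref{eq:corner} holds in the plane and in the sectors of opening $\pi/3$, $2\pi/3$, $\pi$ and $4\pi/3$. We transfer this estimate to the lattice by a compactness argument of the type introduced by Avellaneda and Lin \cite{AL}. Related atomistic problems, with point defects or with prescribed boundary displacements, are treated in \cite{BS,EOS}.

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Fix $\frac12<\kappa<\kappa_1<\kappa_0$. Let $S$ be the plane or one of these sectors, with sides along lattice directions. In Steps 1 and 2, $X=Dy$ is a strain on $\Lambda\cap S\cap B_r$ such that, for some $\rho\in\R$,
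\begin{equation}\label{eq:local}
\langle\A X+\rho\Omega,Dy'\rangle=0\quad\text{for all displacements $y'$ on $\Lambda\cap S$ supported in }B_{r-2}.
\end{equation}
We write $\|\cdot\|_{B}$ for the Euclidean norm restricted to $B$.

\emph{Step 1: a Caccioppoli inequality.} Let $4\le R\le r/4$ and $v_*\in\R^2$, and put $\tilde y=(v-v_*,\phi)$. Let $\zeta$ be a cut-off equal to $1$ on $B_{R+1}$, supported in $B_{2R}$, with $|\nabla\zeta|\le C/R$. Expanding the quadratic form on each edge gives
\[
\langle\A D(\zeta\tilde y),D(\zeta\tilde y)\rangle\le\langle\A X,D(\zeta^2\tilde y)\rangle+CR^{-2}\|\tilde y\|_{B_{3R}}^2 .
\]
By \eqref{eq:local}, the first term on the right is at most $CR|\rho|(\|D(\zeta\tilde y)\|+R^{-1}\|\tilde y\|_{B_{3R}})$. The left-hand side is at least $c\|D(\zeta\tilde y)\|^2$. To see this, apply Lemma \ref{lem:korn}(i) to dilations of a polygon that exhaust $S$, and note that the projection of a finitely supported field onto $\R\Omega$ tends to zero. Hence
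\begin{equation}\label{eq:cacc}
\|X\|_{B_R}\le C\big(R^{-1}\|\tilde y\|_{B_{3R}}+R|\rho|\big).
\end{equation}

\emph{Step 2: decay over one scale.} We claim that there are $\tau\in(0,\frac18)$ and $C_1$ such that
\begin{equation}\label{eq:onestep}
\|X\|_{B_{\tau r}}\le\tau^{\kappa_1}\|X\|_{B_r}+C_1r|\rho|\qquad\text{whenever }r\ge C_1 .
\end{equation}
Fix $\tau$ and suppose that no $C_1$ works. After normalization, we get a sequence of solutions of \eqref{eq:local} with
\[
r\to\infty,\qquad\rho\to0,\qquad\|X\|_{B_r}=r,\qquad\|X\|_{B_{\tau r}}>\tau^{\kappa_1}r .
\]
Interpolate $v$ and $\phi$ affinely. After subtraction of constants from $v$, the functions $r^{-1}v(r\,\cdot)$ are bounded in $H^1(S\cap B_{1/2})$, and the functions $\phi(r\,\cdot)$ are bounded in $L^2(S\cap B_{1/2})$. Let $\bar v$ and $\bar\phi$ be weak limits along a subsequence.

Test \eqref{eq:local} with $y'_j=(rv'(j/r),\phi'(j/r))$, where $v',\phi'\in C_c^\infty(B_{1/2})$, and divide by $r^2$. The edges on $\partial S$ contribute $O(r^{-1/2})$. In the limit,
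\[
\int_S\sum_{\n}D^2W(0)\big[(\n\cdot\nabla\bar v\,\n,\bar\phi,\bar\phi),(\n\cdot\nabla v'\,\n,\phi',\phi')\big]=0,
\]
where $\n$ ranges over the three edge directions. For a symmetric matrix $M$ we have
\[
\sum_{\n}\n\cdot M\n=\tfrac32\operatorname{tr}M,\qquad\sum_{\n}(\n\cdot M\n)^2=\tfrac38\big(2|M|^2+(\operatorname{tr}M)^2\big).
\]
The limiting energy is thus isotropic, and positive definite in the symmetric gradient and $\bar\phi$. Varying $\phi'$ shows that $\bar\phi$ is a fixed multiple of $\operatorname{div}\bar v$. Eliminating $\bar\phi$, we see that $\bar v$ solves a traction-free Lam\'e system with positive definite energy.

By \eqref{eq:corner} and the Poincar\'e inequality, $\|\bar v-\mathrm{const}\|_{L^2(S\cap B_{4\tau})}\le C\tau^{1+\kappa_0}$. The convergence to $\bar v$ is strong in $L^2$, and $\|\phi\|_{B_r}\le r$. So \eqref{eq:cacc} with $R=\tau r$ gives $\limsup r^{-1}\|X\|_{B_{\tau r}}\le C\tau^{\kappa_0}$, with $C$ independent of $\tau$. For small $\tau$ this is a contradiction, which proves \eqref{eq:onestep}.

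\emph{Step 3: decay in the polygon.} Let $g\ne0$ vanish on $B_{R_0}(i)$, so that $R_0\le CN$, and let $X=Tg$. Then $PX=\rho\Omega$ with $|\rho|\le C\|g\|/N$. Put $\mathcal E(j,r)\bydef\|X\|_{B_r(j)}+r|\rho|$. Suppose that $j$ is a site, that $B_R(j)\subset B_{R_0}(i)$, and that $N\Pi$ coincides with some $j+S$ in $B_R(j)$. Iterating \eqref{eq:onestep}, and using $\kappa_1<1$, we get
\begin{equation}\label{eq:iterate}
\mathcal E(j,r)\le C(r/R)^{\kappa_1}\mathcal E(j,R),\qquad1\le r\le R .
\end{equation}

Let $i'$ be a boundary site closest to $i$, and let $i''$ be a vertex of $N\Pi$ closest to $i'$. Put $d_1=1+|i-i'|$ and $d_2=d_1+|i'-i''|$. Comparing discs centered at $i$ with discs centered at $i$, $i'$ and $i''$ respectively, we obtain \eqref{eq:iterate} for $j=i$ whenever $r\le R\le R_0$ both lie in one of the ranges
\[
[1,cd_1],\qquad[Cd_1,cd_2],\qquad[Cd_2,cN].
\]
The inequality is trivial when $R/r$ is bounded, which covers the gaps between these ranges. Chaining the estimates gives
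\[
\|Tg\|_{B_r(i)}\le C(r/R_0)^{\kappa_1}\|g\|,\qquad1\le r\le R_0 .
\]

Let $\mathbf 1_k$ be the indicator function of $\{2^k\le1+|z-i|<2^{k+1}\}$. The last estimate and the symmetry of $T$ show that $\|\mathbf 1_kT\mathbf 1_l\|\le C2^{-\kappa_1|k-l|}$. Since $\kappa<\kappa_1$, Schur's test concludes the proof.
\end{proof}

\subsection{Existence and stability of the crystals}

We can now prove our main result. Together with Proposition \ref{prop:cell}, it implies Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Let $w$ be a cell, $\Pi$ a lattice polygon and $\varepsilon>0$. For all large $\sigma$, the following holds with $\ell=\sigma+2h(0)$. For every $N\ge2$, there is a set $\mathcal A_N$ of at least $2^{(1-\varepsilon)|\Lambda_N|}$ labelings of $\Lambda_N$, containing the constant ones, such that each $\omega\in\mathcal A_N$ has a stable localized solution $u_{N,\omega}$ satisfying \eqref{eq:shape}.
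\end{theorem}

\begin{proof}
We first choose $\epsilon$ small in terms of $\varepsilon$, then $\eta$ small in terms of $\epsilon$, then $L_0$ as in Proposition \ref{prop:good}, and finally $\sigma$ large, with $\delta\le\eta$. None of these choices depends on $N$.

Let $\mathcal A_N$ consist of the restrictions to $\Lambda_N$ of the $\eta$-good periodic labelings. It contains the constant labelings. Let $L$ be the smallest number $2^kL_0$ such that $\Lambda_N$ injects into $\Lambda/L\Lambda$. If $L=L_0$, then $\mathcal A_N$ contains all labelings. Otherwise $L^2\le C|\Lambda_N|$. Each labeling of $\Lambda_N$ has $2^{L^2-|\Lambda_N|}$ extensions of period $L$, so
\[
|\mathcal A_N|\ge2^{|\Lambda_N|-\eta L^2}\ge2^{(1-\varepsilon)|\Lambda_N|}.
\]

Let $\omega$ be $\eta$-good, and restrict $\omega$ and $X^\omega$ to $\Lambda_N$. The field $\curl^*(\mathbf 1_{N\Pi}\Psi^\omega)$ is orthogonal to $\mathcal X_N$, and in $N\Pi$ it differs from $\curl^*\Psi^\omega$ only on the boundary edges. By \eqref{eq:S3} and \eqref{eq:good},
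\[
g\bydef\Sigma_N(X^\omega,\omega)-\curl^*(\mathbf 1_{N\Pi}\Psi^\omega)\qquad\text{satisfies}\qquad|g(z)|\le C\eta\,e^{-\dist(z,\partial(N\Pi))}.
\]
The boundary consists of a fixed number of segments, and $2\kappa>1$. Therefore $\|g\|_{(i)}\le C\eta$ for every site $i$.

By Lemma \ref{lem:korn}(ii), there is a unique $X\in\mathcal X_N$ with
\[
\Sigma_N(X,\omega)+P(X-X^\omega)\perp\mathcal X_N .
\]
This condition can be written as
\[
X-X^\omega=-T\big(g+\mathcal N(X,\omega)-\mathcal N(X^\omega,\omega)\big).
\]
Proposition \ref{prop:weighted} and \eqref{eq:S2} give $\|X-X^\omega\|_{(i)}\le C\eta+C\epsilon\|X-X^\omega\|_{(i)}$. We absorb the last term. As $i$ is arbitrary, it follows that
\[
\|X\|_\infty\le C\eta<\epsilon .
\]

Write $X=Dy$ and let $\xi$ be the corresponding configuration. Near $y$, the truncated energy equals $J/t$. By Lemma \ref{lem:korn}(iii), $P(X-X^\omega)=0$, so $\xi$ is a critical point of $J$. Fix a site $i_0$. By Lemma \ref{lem:korn}(ii), $D^2J(\xi)$ is positive definite on
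\[
\{y':\ v'_{i_0}=0,\ PDy'=0\},
\]
which has codimension $3$. Proposition \ref{prop:reduction}(iv) shows that $u_{N,\omega}\bydef u_\xi$ is a stable localized solution. Finally, $|v_i-v_j|\le C\epsilon|i-j|$ and $|\phi_i|\le\epsilon$. With Proposition \ref{prop:reduction}(i) and the decay of $w$, this gives \eqref{eq:shape}.
\end{proof}

\section{Applications to the multiplicity of stable patterns}\label{sec:applications}

\subsection{Counting stable localized solutions}

We say that two functions $u,u'$ are \emph{$\varepsilon$-distinct} if $\|u'-u\circ\g^{-1}\|_\infty>\varepsilon$ for every isometry $\g$.

\begin{theorem}\label{th:count}
Suppose that \eqref{eq:SH} has a stable localized solution in $\Hcc$. Then there are $\varepsilon,M,c,C>0$ with the following property. Let $\mathcal M(R)$ be the largest number of pairwise $\varepsilon$-distinct stable localized solutions satisfying
\begin{equation}\label{eq:radius}
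|u(x)|\le Me^{-0.95\alpha\dist(x,B_R)}\qquad\text{for all }x\in\R^2 .
\end{equation}
Then $e^{cR^2}\le\mathcal M(R)\le e^{CR^2}$ for all large $R$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:intro} to the unit regular hexagon, with $\varepsilon$ small. After a translation, all centers lie in $B_{(\ell+1)N}$. By Lemma \ref{lem:decay}, the solutions $u_{N,\omega}$ satisfy \eqref{eq:radius} for $R\ge(\ell+1)N$, with $M$ independent of $N$.

Suppose that $\|u_{N,\omega'}-u_{N,\omega}\circ\g^{-1}\|_\infty\le\varepsilon$. In what follows, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $N$. By \eqref{eq:shape} and $\ell>1/\varepsilon$, the image under $\g$ of each cell of $u_{N,\omega}$ is $o(1)$-close to exactly one cell of $u_{N,\omega'}$, and conversely. Their centers are then $o(1)$-close as well. This defines a bijection of $\Lambda_N$ which preserves neighbors, so it is one of the $12$ symmetries $\tau$ of the hexagon. The linear part of $\g$ is $o(1)$-close to $\tau$. Since $w^{+1}\ne w^{-1}$ and both are invariant under $R_{\pi/3}$, we get $\omega'_{\tau i}=(\det\tau)\,\omega_i$ for all $i$.

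Each $\omega$ thus excludes at most $12$ labelings, and we can extract at least $|\mathcal A_N|/12$ pairwise $\varepsilon$-distinct solutions. As $|\Lambda_N|\ge3N^2$, this proves the lower bound.

For the upper bound, \eqref{eq:radius} and $\nabla u=\nabla G*f(u)$ give a uniform Lipschitz bound. Such a function is determined up to $\varepsilon$ by its rounded values on a fixed grid in $B_{R+C}$. There are at most $e^{CR^2}$ possibilities.
\end{proof}

\subsection{The quadratic-cubic equation}

We first note that our hypothesis is an open condition.

\begin{lemma}\label{lem:open}
Let $\tilde u\in\Hcc$ be a stable localized solution for $(\mu,f)$, and let $M=\|\tilde u\|_\infty+1$. Every admissible pair $(\mu_1,f_1)$ close enough to $(\mu,f)$ in $\R\times C^2([-M,M])$ has a stable localized solution in $\Hcc$, which is radial if $\tilde u$ is.
\end{lemma}

\begin{proof}
Each of $\partial_{x_1}\tilde u$, $\partial_{x_2}\tilde u$, $\partial_\theta\tilde u$ is odd in some variable. So $\LL-f'(\tilde u)$ is invertible on $\Hcc$, and on its radial subspace if $\tilde u$ is radial. The implicit function theorem gives a nearby solution, radial exactly when $\tilde u$ is. Let $d\in\{2,3\}$ be the dimension of the original kernel. Below a fixed positive number, the spectrum of the new linearization consists of exactly $d$ eigenvalues. The Euclidean symmetries supply $d$ independent elements of its kernel, so all these eigenvalues are zero.
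\end{proof}

\begin{theorem}\label{th:quadcubic}
For all $(\mu,\nu)$ in a neighborhood of $(0.32,1.6)$, the conclusions of Theorems \ref{th:intro} and \ref{th:count} hold for
\[
u_t=-(I+\Delta)^2u-\mu u+\nu u^2-u^3,\qquad x\in\R^2 .
\]
\end{theorem}

\begin{proof}
For $(\mu,\nu)=(0.32,1.6)$, a localized solution $\tilde u\in\Hcc$ is constructed in \cite[Theorem 4.2]{CLN}. It is proved in \cite[Section 5.1.2]{Cad} that the linearization of the equation at $\tilde u$ has a three-dimensional kernel, generated by translations and rotations, and that the rest of its spectrum is negative. Thus $\tilde u$ is stable in our sense, and Lemma \ref{lem:open} applies.
\end{proof}

\subsection{Crystals of radial spots for every \texorpdfstring{$\mu>0$}{mu>0}}

Our last application uses no computation, and each site of the crystal carries a single radial spot.

\begin{theorem}\label{th:spot}
For every $\mu>0$ there is a polynomial $f$, with $f(0)=f'(0)=0$, such that \eqref{eq:SH} has a stable radial localized solution. For this $f$, the conclusions of Theorems \ref{th:intro} and \ref{th:count} hold, and Theorem \ref{th:main} applies with the radial solution as the cell.
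\end{theorem}

\begin{proof}
By Lemma \ref{lem:open} and polynomial approximation of $f''$, it suffices to find a smooth $f$. Let $g_0\in C_c^\infty(B_1)$ be radial, equal to $-1$ near $0$, with $\int g_0=1$. For small $\rho>0$, put
\[
g=\rho^{-2}g_0(\cdot/\rho),\qquad u=G*g,\qquad m=\log(1/\rho).
\]
We regard $g$ and $u$ as functions of $r=|x|$. Since $\Delta G=\frac1{2\pi}\log r+O(1)$ near $0$, we have $\Delta u=\frac1{2\pi}\log(r+\rho)+O(1)$ for $r\le1$. Hence $u'<0$ on an interval $(0,r_0]$ independent of $\rho$, and
\[
u'(r)=-\frac{mr}{4\pi}\big(1+O(1/m)\big)\qquad\text{for }r\le\rho .
\]
The Fourier transform of $G$ is positive, so $G(0)>0$ and $\sup_{r\ge r_0}G<G(0)$. As $u\to G$ uniformly when $\rho\to0$, we obtain $u(\rho)>0$ and $u(r)<u(\rho)$ for all $r>\rho$.

Define $f(u(r))=g(r)$ for $r\le\rho$. Extend $f$ by $0$ below $u(\rho)$ and by $-\rho^{-2}$ above $u(0)$. Then $f$ is smooth and $\LL u=f(u)$. The potential $q=f'(u)$ is supported in $B_\rho$, where it equals $g'/u'$. It satisfies
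\[
|q|\le\frac C{m\rho^4},\qquad\int_{\R^2}q=-\frac{8\pi^2+o(1)}{m\rho^2}.
\]

Let $\psi\in H^2$ satisfy $\int_{B_\rho}\nabla\psi=0$, and let $\bar\psi$ be its mean on $B_\rho$. Two applications of the Poincar\'e inequality give $\|\psi-\bar\psi\|_{L^2(B_\rho)}\le C\rho^2\|\psi\|_{H^2}$. Therefore
\[
\int q\psi^2\le-\frac{\bar\psi^2}{m\rho^2}+\frac{C|\bar\psi|}{m\rho}\|\psi\|_{H^2}+\frac Cm\|\psi\|_{H^2}^2\le\frac{C'}m\|\psi\|_{H^2}^2 .
\]
For small $\rho$, the form $Q_q$ is thus positive definite on a subspace of codimension $2$. Its kernel contains $\partial_{x_1}u$ and $\partial_{x_2}u$, so $u$ is stable.
\end{proof}

\end{document}
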